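\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}

\title{Indecomposable translates without Faltings's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galarraga proved that, for a curve over a number field, every effective abelian translate through a $\mathbb{P}^1$-isolated point is indecomposable \cite{Gal26}. That proof relies on Faltings's theorem on subvarieties of abelian varieties. We give a short proof which compares coefficients of divisors and needs nothing deeper than the semicontinuity of $h^0$. It works over every perfect field.
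\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, projective, geometrically integral curve over a perfect field $k$, and let $W_X^d \subset \Pic_X^d$ be the locus of effective divisor classes of degree $d$. A closed point of $X$ is \textit{$\mathbb{P}^1$-parametrized} if it equals $\gamma^*t$ for a non-constant $k$-morphism $\gamma \colon X \to \mathbb{P}^1$ and some $t \in \mathbb{P}^1(k)$, and is \textit{$\mathbb{P}^1$-isolated} if not. When $k$ is a number field, Faltings's theorem \cite{Fal94} implies that all but finitely many $\mathbb{P}^1$-isolated degree-$d$ points have their classes on translates of positive rank abelian varieties inside $W_X^d$; see \cite[Theorem 4.2]{BELOV19} and \cite{VV26}. Galarraga showed that these translates cannot be assembled from translates of lower degree, in the following sense.

\begin{definition}[{\cite[Definition 1.0.1]{Gal26}}]\label{def: decomposable}
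An \textit{abelian translate over $k$} is a subvariety $u + B \subset \Pic_X$, where $u \in \Pic_X(k)$ and $B \subset \Pic_X^0$ is an abelian subvariety over $k$, possibly zero. Such a translate in $W_X^d$ is \textit{decomposable} if, for some $0 < e < d$, it lies in the sum of two abelian translates $u + B \subset W_X^e$ and $v + G \subset W_X^{d-e}$ over $k$. It is \textit{indecomposable} if it lies in no such sum.
\end{definition}

Our purpose is to give a simple proof of the following theorem. For number fields it is the main theorem of \cite{Gal26}, numbered Theorem 1.0.2 there.

\begin{thm}\label{thm: main}
If $x \in X$ is a $\mathbb{P}^1$-isolated point of degree $d$, then every abelian translate $[x] + A \subset W_X^d$ over $k$ is indecomposable.
\end{thm}

The difficulty is that a $k$-point of $(u+B) + (v+G)$ need not be a sum of $k$-points of the two summands when $B \cap G \neq 0$. The proof in \cite{Gal26}, which is the only earlier one we know of, shows that in this situation every class in the sum has $h^0 \geq 2$ \cite[Proposition 2.3.2]{Gal26}. There are two cases. If $B \cap G$ has positive dimension, one counts dimensions in symmetric powers of $X$. If $B \cap G$ is finite, one breaks both translates into geometrically indecomposable pieces, enlarges the number field until each piece has dense rational points, and applies Faltings's theorem to represent the general rational point of each piece by a closed point of $X$ \cite[Lemmas 2.2.4 and 2.3.1]{Gal26}.

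We replace all of these steps by one observation over $\overline{k}$, Lemma~\ref{lem: one subdivisor}: an effective divisor with $h^0 = 1$ has at most one subdivisor whose class lies on a given abelian translate in $W_X^e$. The reason is that the difference of two such subdivisors could be added again and again to a general divisor of the translate without destroying effectivity. A decomposition of $[x]+A$ therefore singles out a Galois-invariant proper subdivisor of $x$, which is impossible.

The lemma is proved in Section~\ref{subsec: subdivisors} and Theorem~\ref{thm: main} in Section~\ref{subsec: proof}, where we also recover \cite[Proposition 2.3.2]{Gal26} as a corollary. We do not revisit the results of \cite{Gal26} on density degree sets or on curves of genus 7.

\subsection{Acknowledgments}

The notion of decomposability and the statement of Theorem~\ref{thm: main} are due to Galarraga. As in \cite[Lemma 2.3.1]{Gal26}, we produce a second effective representative of a sum by adding a degree-0 class to one summand and subtracting it from the other. This device appears earlier in work of Abramovich and Harris \cite[Lemma 1]{AH91}; see also \cite[Section 2.1]{KV25}. What we add is to hold one summand fixed and iterate, which removes the need for irreducible divisors. Lemma~\ref{lem: one subdivisor} is similar in spirit to Weil's result that no non-zero translation preserves $W_X^e$ when $e$ is less than the genus \cite[Hilfssatz 3]{Wei57}.

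\section{The geometry of subdivisors}

From now on, divisors, divisor classes, and points of subvarieties of $\Pic_X$ are taken over $\overline{k}$. A \textbf{subdivisor} of an effective divisor $F$ is a divisor $D$ with $0 \leq D \leq F$. Since $k$ is perfect, a degree-$d$ point $x \in X$ is a sum of $d$ distinct geometric points, permuted transitively by $\Gal(\overline{k}/k)$.

We use two standard properties of $h^0$. First, it is upper semicontinuous on $\Pic_X^d$ (apply \cite[Theorem III.12.8]{Har77} to a Poincar\'e bundle over $\overline{k}$). Hence the classes with $h^0 = 1$, which are those with exactly one effective representative, form an open subset of $W_X^d$. Second, for a divisor defined over $k$, the value of $h^0$ is the same over $k$ as over $\overline{k}$ \cite[Proposition III.9.3]{Har77}.

\subsection{Subdivisors on an abelian translate}\label{subsec: subdivisors}

The field $k$ plays no role in this subsection.

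\begin{lem}\label{lem: one subdivisor}
Let $F$ be an effective divisor with $h^0(X,F) = 1$, and let $S \subset W_X^e$ be an abelian translate over $\overline{k}$. Then at most one subdivisor of $F$ has its class in $S$.
\end{lem}

\begin{proof}
Let $D$ and $D'$ be subdivisors of $F$ with classes in $S$. Put $\Delta = D' - D$ and $a = [\Delta]$. As $a$ is a difference of two points of the coset $S$, we have $S + a = S$. For every $s \in S$ the class $s + [F-D]$ is effective, so by semicontinuity
\[
U = \{ s \in S \mid h^0(X, s + [F - D]) = 1 \}
\]
is open in $S$. It is non-empty because it contains $[D]$. We claim that
\begin{equation}\label{eq: step}
\text{if $H$ is effective and $[H] \in U$, then $H + \Delta$ is effective.}
\end{equation}
Indeed, the class $[H] + a$ lies in $S$, so it has an effective representative $H'$. The divisors $H + (F - D)$ and $H' + (F - D')$ are effective and linearly equivalent. Since $[H] \in U$, they are equal. Thus $H + \Delta = H'$, which proves the claim.

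As $S$ is irreducible, its non-empty open subsets $U, U - a, \ldots, U - ea$ have a common point. Let $H$ be an effective representative of that point, so that $[H + i\Delta] \in U$ for $0 \leq i \leq e$. Applying \eqref{eq: step} to $H, H + \Delta, \ldots, H + e\Delta$ in turn gives
\[
H + (e+1)\Delta \geq 0.
\]
Every coefficient of $H$ is at most $\deg H = e$, so $\Delta$ has no negative coefficient. Since $\deg \Delta = 0$, we conclude that $\Delta = 0$.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec: proof}

We apply Lemma~\ref{lem: one subdivisor} to the Galois conjugates of a subdivisor of $x$.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We first recall why $h^0(X,x) = 1$. Otherwise, some non-constant $f \in k(X)$ has polar divisor at most $x$. That polar divisor is non-zero and defined over $k$, so it equals $x$. Then $x = f^*\infty$ is $\mathbb{P}^1$-parametrized, contrary to hypothesis.

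Now suppose that $[x] + A \subset (u + B) + (v + G)$, with $u + B \subset W_X^e$ and $v + G \subset W_X^{d-e}$ as in Definition~\ref{def: decomposable}. Over $\overline{k}$ we may write $[x] = [D] + [E]$ with $D$ and $E$ effective and $[D] \in u + B$. Since $h^0(X,x) = 1$, we have $x = D + E$.

Every $\sigma \in \Gal(\overline{k}/k)$ preserves both $x$ and $u + B$, so $\sigma(D)$ is again a subdivisor of $x$ with class in $u + B$. By Lemma~\ref{lem: one subdivisor}, $\sigma(D) = D$. But $\Gal(\overline{k}/k)$ permutes the geometric points of $x$ transitively, so $D = 0$ or $D = x$. This contradicts $0 < e < d$.
\end{proof}

\begin{remark}
The proof uses only that $u + B$ is Galois-stable and that $v + G$ consists of effective classes. It therefore shows more: if $x$ is a $\mathbb{P}^1$-isolated degree-$d$ point and $0 < e < d$, then
\[
[x] \notin S + W_X^{d-e}
\]
for every Galois-stable abelian translate $S \subset W_X^e$ over $\overline{k}$, whether or not $S$ has a $k$-point.
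\end{remark}

Although we did not need it, \cite[Proposition 2.3.2]{Gal26} also follows from Lemma~\ref{lem: one subdivisor}, and in every characteristic.

\begin{corollary}
Let $u + B \subset W_X^e$ and $v + G \subset W_X^{d-e}$ be abelian translates over $\overline{k}$. If $B \cap G$ contains a point $a \neq 0$, then every class in $u + v + B + G$ has $h^0 \geq 2$.
\end{corollary}

\begin{proof}
Let $s \in u + B$ and $t \in v + G$, and choose effective representatives $D, D', E, E'$ of the classes $s$, $s + a$, $t$, $t - a$, respectively. If $h^0(X, s + t) = 1$, then $D + E = D' + E'$. Lemma~\ref{lem: one subdivisor}, applied to this divisor and to $u + B$, gives $D = D'$. Hence $a = 0$, a contradiction.
\end{proof}

\end{document}
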